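\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bX{\mathbb{X}}
\newcommand\bY{\mathbb{Y}}
\newcommand\bE{\mathbb{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\pv{\mathrm{p.v.}\!}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sharp range of weights for stable operators]{The sharp range of weights for Dirichlet problems with general stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
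We consider elliptic and parabolic Dirichlet problems for nondegenerate symmetric $\alpha$-stable operators which are merely measurable in time. On bounded $C^1$ open sets we prove maximal regularity in the weighted Sobolev scale $H^\alpha_{p,\theta}$ for
$\theta\in(d-1,d-1+p)\cap[d-3\alpha p/2,\,d+\alpha p/2]$.
The second interval cannot be enlarged, even for smooth domains. It can be dropped if the spectral measure has a bounded density, and also in every bounded convex domain, with no smoothness assumption. For general operators we determine the sharp range for every order of differentiability.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the parabolic problem
\begin{equation}\label{para}
\begin{cases}
\partial_tu=L_tu+f & \text{in }(0,T)\times D,\\
u(0,\cdot)=u_0 & \text{in }D,\\
u=0 & \text{in }(0,T)\times D^c,
\end{cases}
\end{equation}
and its elliptic counterpart
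\begin{equation}\label{ell}
Lu=f\ \text{ in }D,\qquad u=0\ \text{ in }D^c,
\end{equation}
on a bounded open set $D\subset\bR^d$. The operators have the form
\begin{equation}\label{op}
L_tu(x)=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu_t(dy),
\end{equation}
where $\nu_t$ is a nondegenerate symmetric stable L\'evy measure of order $\alpha\in(0,2)$. We drop the index $t$ when there is no dependence on time. The two basic examples are $-(-\Delta)^{\alpha/2}$ and $-\sum_i(-\partial_i^2)^{\alpha/2}$. The L\'evy measure of the second one is carried by the coordinate axes.

Solutions typically behave like $\rho^{\alpha/2}$, where $\rho(x):=\operatorname{dist}(x,D^c)$. A natural setting is therefore Krylov's scale $H^\gamma_{p,\theta}(D)$, which is built on the measure $\rho^{\theta-d}dx$ \cite{Kr,Lo}. The basic estimate for \eqref{ell} reads
\begin{equation}\label{basic}
\|u\|_{H^\alpha_{p,\theta-\alpha p/2}(D)}^p\le N\int_D|\rho^{\alpha/2}f|^p\rho^{\theta-d}\,dx .
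\end{equation}
For the fractional Laplacian on $C^{1,1}$ open sets, Choi, Kim, and Ryu \cite{CKR} proved \eqref{basic} in the sharp range
\begin{equation}\label{full}
d-1<\theta<d-1+p .
\end{equation}
Dong and Ryu \cite{DR} treated general stable operators. They obtained the range \eqref{full} in a half space and in bounded convex $C^{1,\tau}$ domains. In other bounded $C^{1,\tau}$ open sets their range is
\begin{equation}\label{old}
d-\alpha/2<\theta<d-\alpha/2+\alpha p/2 .
\end{equation}

It is natural to ask whether \eqref{full} is the right range without convexity. We show that in general it is not, and we find the range that replaces it. Estimate \eqref{basic} and its parabolic version hold for all nondegenerate symmetric stable operators on all bounded $C^1$ open sets if $\theta$ satisfies \eqref{full} and
\begin{equation}\label{new}
d-\frac{3\alpha p}{2}\le\theta\le d+\frac{\alpha p}{2}.
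\end{equation}
The resulting range always contains \eqref{old} strictly. If $d\ge2$ and $\theta$ satisfies \eqref{full} but not \eqref{new}, then well-posedness fails for $-\sum_i(-\partial_i^2)^{\alpha/2}$ in a $C^\infty$ domain. We also show that \eqref{full} alone is sufficient in every bounded convex domain, and in every bounded $C^1$ open set if the spectral measure has a bounded density.

Condition \eqref{new} is the case $\gamma=\alpha$ of a relation between the order of differentiability $\gamma$ and the weight. Put
\begin{equation}\label{sigma}
\sigma:=\frac\alpha2-\frac{\theta-d}{p},
\end{equation}
so that the solution is measured by $\|\rho^{-\sigma}u\|_{L_p}$. Under \eqref{full}, we prove that the problems are well posed in $H^\gamma_{p,\theta-\alpha p/2}(D)$, for all operators and all bounded $C^1$ open sets, if and (when $d\ge2$) only if
\[
|\gamma-\sigma|\le\alpha .
\]

We now describe the proof. The zeroth order estimate in \cite{DR} comes from a Hardy-type inequality in which powers $\psi^\beta$ of a regularized distance serve as supersolutions. The full range requires $\beta<0$. In a nonconvex domain $L\psi^\beta$ may then be infinite, because a line can run along the boundary. We remove from $L$ the jumps which are much longer than the distances of \emph{both} endpoints to the boundary. For the remaining operator, $\psi^\beta$ is a supersolution for all $\beta\in(\alpha/2-1,\alpha/2)$ (Section \ref{sec_dist}). The removed part has no pointwise bound. However, it is a sum of convolutions, and its norm is small by the one-dimensional maximal theorem and the fractional Hardy inequality (Section \ref{sec_tail}). A convex domain is instead written as a finite intersection of almost flat convex sets, each of which carries its own supersolutions. Sections \ref{sec_zero} and \ref{sec_high} contain the a priori estimates. The localization there follows \cite{CKR,DR} and relies on the whole space theorem of \cite{DR2}. Solvability is proved in Section \ref{sec_proof}, and the counterexample is given in Section \ref{sec_sharp}.

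Let us mention some related work. Closest to our counterexample is the paper of Ros-Oton and Valdinoci \cite{RV} on interior H\"older regularity. They proved that solutions with smooth data are locally in $C^{1+3\alpha/2-\varepsilon}$ if $D$ is convex, or if $D$ is $C^{1,1}$ and the spectral measure has a bounded density. They also showed that $C^{3\alpha/2+\varepsilon}$ regularity can fail in a smooth nonconvex domain. We take from \cite{RV} this dichotomy, and the idea that a line tangent to $\partial D$ carries singularities into $D$. Our thresholds formally reduce to theirs when $p=\infty$ and $\sigma=\alpha/2$. Boundary H\"older regularity for general stable operators is studied in \cite{RS1,RS2,Gr,GR}. For Sobolev estimates with smooth symbols see \cite{Grubb,AG}, and for recent results in Lipschitz domains see \cite{CFR,MY}. Stochastic equations in the scale $H^\gamma_{p,\theta}$ are treated in \cite{KR}, and second-order equations in $C^1$ domains in \cite{KK}.

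We close with some notation. We write $p':=p/(p-1)$ and $a_+:=\max\{a,0\}$. For any $\beta\in\bR$, the symbol $a_+^\beta$ means $a^\beta$ if $a>0$ and $0$ otherwise. Functions on $D$ are extended by zero. The derivatives of order $j$ are denoted by $\nabla^j$, and $(\cdot,\cdot)$ is the extension of the $L_2(D)$ pairing. We set $[L,\eta]v:=L(\eta v)-\eta Lv$. The letter $N$ stands for constants which may change from line to line, and $a\approx b$ means $N^{-1}a\le b\le Na$.

\section{Main results}

Throughout the paper, $p\in(1,\infty)$, $\alpha\in(0,2)$, and $D$ is a nonempty bounded open set which is either \emph{of class $C^1$} or \emph{convex}. The former means that near each boundary point, in suitable coordinates, $D$ is the region above the graph of a $C^1$ function. In both cases $\partial D$ is Lipschitz.

\begin{assumption}\label{assum}
There are symmetric measures $\mu_t$ on $S^{d-1}$ such that
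\[
\nu_t(E)=\int_{S^{d-1}}\int_0^\infty1_E(re)\frac{dr}{r^{1+\alpha}}\,\mu_t(de),
\]
and $t\mapsto\nu_t(E)$ is measurable for every Borel set $E$. Moreover, there are $\lambda,\Lambda>0$ such that, for all $t$,
\[
\inf_{|\xi|=1}\int_{S^{d-1}}|\xi\cdot e|^\alpha\,\mu_t(de)\ge\lambda,\qquad \mu_t(S^{d-1})\le\Lambda .
\]
\end{assumption}

Assumption \ref{assum} is always in force. Some statements use the following additional condition.
\begin{itemize}
\item[(R)] Either $D$ is convex, or for all $t$ the measure $\mu_t$ has a density bounded by $\Lambda$ with respect to the surface measure.
\end{itemize}

Next we recall the function spaces. Let $r_n:=2^{-n}$ and $D_n:=\{r_{n+1}<\rho<r_{n-1}\}$ for $n\in\mathbb Z$. Fix nonnegative $\zeta_n\in C_c^\infty(D_n)$ with $\sum_n\zeta_n=1$ in $D$ and $|\nabla^j\zeta_n|\le N_jr_n^{-j}$. For $\gamma,\theta\in\bR$, the space $H^\gamma_{p,\theta}(D)$ consists of the distributions on $D$ with
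\[
\|u\|^p_{H^\gamma_{p,\theta}(D)}:=\sum_nr_n^\theta\|(\zeta_nu)(r_n\cdot)\|^p_{H^\gamma_p}<\infty,
\]
where $H^\gamma_p$ is the Bessel potential space on $\bR^d$. Using the Besov space $B^\gamma_{p,p}$ instead gives $B^\gamma_{p,p;\theta}(D)$. We put $\bH^\gamma_{p,\theta}(D,T):=L_p((0,T);H^\gamma_{p,\theta}(D))$. The spaces written as $\psi^aH^\gamma_{p,\theta}(D)$ in \cite{DR} are our $H^\gamma_{p,\theta-ap}(D)$.

In the proofs it is more convenient to write
\[
X_p^{\sigma,\gamma}:=H^\gamma_{p,d-\sigma p}(D),\qquad \|v\|_{H^\gamma_p(r)}:=\|(1-r^2\Delta)^{\gamma/2}v\|_{L_p(\bR^d)} .
\]
We usually omit $p$ from $X_p^{\sigma,\gamma}$. Its norm is denoted by $\|\cdot\|_{\sigma,\gamma}$, and that of $X_{p'}^{\sigma,\gamma}$ by $\|\cdot\|'_{\sigma,\gamma}$. Thus
\[
\|u\|^p_{\sigma,\gamma}=\sum_nr_n^{-\sigma p}\|\zeta_nu\|^p_{H^\gamma_p(r_n)} .
\]
With $\sigma$ as in \eqref{sigma}, we have $H^\gamma_{p,\theta-\alpha p/2}(D)=X^{\sigma,\gamma}$ and $H^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D)=X^{\sigma-\alpha,\gamma-\alpha}$. Condition \eqref{full} becomes
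\begin{equation}\label{srange}
\frac\alpha2-\frac1{p'}<\sigma<\frac\alpha2+\frac1p .
\end{equation}

\begin{lemma}\label{lem_sp}
(i) $C_c^\infty(D)$ is dense in $X^{\sigma,\gamma}$, and the spaces decrease as $\sigma$ or $\gamma$ increases. For integers $j\ge0$, $\|u\|_{\sigma,j}\approx\sum_{i\le j}\|\rho^{i-\sigma}\nabla^iu\|_{L_p(D)}$.

(ii) The dual of $X_p^{\sigma,\gamma}$ is $X_{p'}^{-\sigma,-\gamma}$. The spaces form a complex interpolation scale jointly in $(\sigma,\gamma)$.

(iii) If $\eta_n$ is supported where $\rho\approx r_n$ and $|\nabla^j\eta_n|\le N_jr_n^{-j}$, then
\[
\Big\|\sum_n\eta_nv_n\Big\|^p_{\sigma,\gamma}\le N\sum_nr_n^{-\sigma p}\|v_n\|^p_{H^\gamma_p(r_n)} .
\]

(iv) For $s\ge0$, extension by zero is bounded from $X^{s,s}$ to $H^s_p$. For $0\le s<1/p$, restriction to $D$ is bounded from $H^s_p$ to $X^{s,s}$.
\end{lemma}

\begin{proof}
For (i)--(iii) see \cite{Lo}; they express that $X^{\sigma,\gamma}$ is a retract of a weighted $\ell_p(H^\gamma_p)$ space. The first claim in (iv) is clear for integer $s$, and follows in general by interpolation. By Hardy's inequality, $X^{1,1}=\mathring W^1_p(D)$. Hence, for $0<s<1$,
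\[
X^{s,s}=[L_p(D),\mathring W^1_p(D)]_s=\{g\in H^s_p:\supp g\subset\overline D\}.
\]
Moreover, $1_D$ is a pointwise multiplier in $H^s_p$ for $0\le s<1/p$. The last equality and the multiplier property hold in bounded Lipschitz sets; see \cite{JK,Tr}.
\end{proof}

If $\phi\in C_c^\infty(D)$, then all derivatives of $L_t\phi$ are bounded. Under \eqref{srange} we have $\sigma>-1/p'$, so $L_t\phi|_D\in X_{p'}^{-\sigma,-\gamma}$ for every $\gamma$. Thus the next definition makes sense. For $\gamma\ge0$ it is the one used in \cite{DR}.

\begin{definition}
We call $u\in L_p((0,T);X^{\sigma,\gamma})$ a weak solution to \eqref{para} if, for every $\phi\in C_c^\infty(D)$ and almost every $t<T$,
\[
(u(t),\phi)=(u_0,\phi)+\int_0^t\big[(u(s),L_s\phi)+(f(s),\phi)\big]\,ds .
\]
We call $u\in X^{\sigma,\gamma}$ a weak solution to \eqref{ell} if $(u,L\phi)=(f,\phi)$ for all such $\phi$.
\end{definition}

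\begin{definition}
Let $\theta$ satisfy \eqref{full} and let $\sigma$ be given by \eqref{sigma}. A number $\gamma$ is \emph{admissible} if
\begin{equation}\label{adm1}
|\gamma-\sigma|\le\alpha,
\end{equation}
or if (R) holds and
\begin{equation}\label{adm2}
-\alpha-\frac1p<\gamma-\sigma<\alpha+\frac1{p'} .
\end{equation}
\end{definition}

\begin{theorem}[Parabolic case]\label{thm_para}
Let $T\in(0,\infty]$ and $\theta\in(d-1,d-1+p)$, and let $\gamma$ be admissible. For any $f\in\bH^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D,T)$ and $u_0\in B^{\gamma-\alpha/p}_{p,p;\theta-\alpha p/2+\alpha}(D)$, problem \eqref{para} has exactly one weak solution $u\in\bH^\gamma_{p,\theta-\alpha p/2}(D,T)$. It satisfies
\begin{multline*}
\|u\|_{\bH^\gamma_{p,\theta-\alpha p/2}(D,T)}+\|\partial_tu\|_{\bH^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D,T)}\\
\le N\Big(\|f\|_{\bH^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D,T)}+\|u_0\|_{B^{\gamma-\alpha/p}_{p,p;\theta-\alpha p/2+\alpha}(D)}\Big),
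\end{multline*}
where $N=N(d,p,\alpha,\theta,\gamma,\lambda,\Lambda,D)$.
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm_ell}
Let $\theta\in(d-1,d-1+p)$ and let $\gamma$ be admissible. For any $f\in H^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D)$, problem \eqref{ell} has exactly one weak solution $u\in H^\gamma_{p,\theta-\alpha p/2}(D)$. It satisfies
\[
\|u\|_{H^\gamma_{p,\theta-\alpha p/2}(D)}\le N\|f\|_{H^{\gamma-\alpha}_{p,\theta+\alpha p/2}(D)},
\]
where $N=N(d,p,\alpha,\theta,\gamma,\lambda,\Lambda,D)$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm_sharp}
Let $d\ge2$ and let $\nu$ be independent of $t$. Suppose that $\mu$ gives positive mass to some hyperplane through the origin, as is the case for $L=-\sum_i(-\partial_i^2)^{\alpha/2}$. Then there is a bounded connected $C^\infty$ domain $D$ with the following property. Whenever $p\in(1,\infty)$, $\theta\in(d-1,d-1+p)$, and $|\gamma-\sigma|>\alpha$, the conclusion of Theorem \ref{thm_ell} is false, and so is that of Theorem \ref{thm_para} with $T=\infty$.
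\end{theorem}

\begin{remark}
(i) Theorems 2.7 and 2.8 of \cite{DR} concern $\gamma=\alpha$. In this case \eqref{adm1} is \eqref{new}. It holds on the whole interval \eqref{full} exactly when $\frac{2}{3\alpha}\le p\le\frac{2}{2-\alpha}$.

(ii) By \eqref{srange}, every $\gamma\in[0,\alpha]$ satisfies \eqref{adm2}. Under (R) we therefore obtain the whole range \eqref{full} for these $\gamma$. We make no claim that \eqref{adm2} is optimal.

(iii) In \cite{DR} the measures $\nu_t$ are required to dominate one fixed nondegenerate stable measure. That this can be omitted is due to \cite{DR2}.

(iv) Take $\gamma=\sigma=\alpha$, that is, $\theta=d-\alpha p/2$. This value never lies in \eqref{old}. By Theorem \ref{thm_ell} and Lemma \ref{lem_sp}(iv), we get the unweighted estimate
\[
\|u\|_{H^\alpha_p(\bR^d)}+\|\rho^{-\alpha}u\|_{L_p(D)}\le N\|f\|_{L_p(D)},\qquad 1<p<2/\alpha .
\]
The function $(1-|x|^2)_+^{\alpha/2}$ shows that the bound on $p$ is necessary.
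\end{remark}

\section{Analysis of distance functions}\label{sec_dist}

Here and in Section \ref{sec_tail} we suppress $t$. All constants depend on $\nu$ only through $\lambda$ and $\Lambda$. We start with a tail estimate in the spirit of \cite[Corollary 3.4]{DR} and \cite[Section 3]{RV}.

\begin{lemma}\label{lem_tail}
Let $\kappa\in(-1,\alpha)$ and $K>0$. Let $g$ be Lipschitz on $\bR^d$ with constant $M$, and let $r:=g(x)>0$. If $\kappa\ge0$, or if $g$ is concave, then
\[
\int_{|y|>Kr}g_+^\kappa(x+y)\,\nu(dy)\le N(\alpha,\kappa,\Lambda,M)\,(K^{-\alpha}+K^{\kappa_+-\alpha})\,r^{\kappa-\alpha}.
\]
\end{lemma}

\begin{proof}
For $\kappa\ge0$, use $g(x+y)\le r+M|y|$. Let $\kappa<0$ and let $g$ be concave. Consider $t\mapsto g(x+te)$ for $t>0$. If this function has no zero, it is at least $r$. Otherwise let $t_0$ be its first zero. Then it is at least $r(1-t/t_0)$ on $(0,t_0)$ and nonpositive afterwards. If $t_0>Kr$, splitting at $t_0/2$ gives
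\[
\int_{Kr}^{t_0}(1-t/t_0)^\kappa t^{-1-\alpha}\,dt\le N(Kr)^{-\alpha}+Nt_0^{-\alpha}\le N(Kr)^{-\alpha}.
\]
It remains to integrate in $e$.
\end{proof}

If $D$ is convex, we choose for each $z\in\partial D$ the inner unit normal $n_z$ of a supporting hyperplane at $z$. Then
\begin{equation}\label{support}
\rho(x)=\Big(\inf_{z\in\partial D}(x-z)\cdot n_z\Big)_+ .
\end{equation}

\begin{corollary}\label{cor_tail}
Let $\kappa\in(-1,\alpha)$. If $\kappa\ge0$ or (R) holds, then
\[
\int_{|y|>\rho(x)/8}\rho_+^\kappa(x+y)\,\nu(dy)\le N\rho^{\kappa-\alpha}(x),\qquad x\in D .
\]
\end{corollary}

\begin{proof}
If $\kappa\ge0$ or $D$ is convex, use Lemma \ref{lem_tail} and \eqref{support}. In the remaining case $\nu(dy)\le\Lambda|y|^{-d-\alpha}dy$. Since $\partial D$ is Lipschitz, $\int_{D\cap B_R(x)}\rho^\kappa\,dz\le NR^{d+\kappa}$ for $R\ge\rho(x)/8$. Now sum over dyadic annuli.
\end{proof}

The next lemma concerns short jumps. It is important that $c_0$ does not depend on $K$.

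\begin{lemma}\label{lem_flat}
Let $\beta\in(\alpha/2-1,\alpha/2)$ and $M\ge1$. There are $c_0>0$ and $K_0\ge1$ such that for each $K\ge K_0$ there is $\varepsilon>0$ with the following property. Suppose that $r:=g(x)>0$ and $M^{-1}\le|\xi|\le M$. Suppose also that $g(z)-\xi\cdot z$ is $\varepsilon$-Lipschitz in $B_{Kr}(x)$, and that $g$ is $C^2$ with $|\nabla^2g|\le M/r$ in $B_{r/(4M)}(x)$. Then
\[
\pv\int_{|y|\le Kr}\big(g_+^\beta(x+y)-r^\beta\big)\,\nu(dy)\le-2c_0r^{\beta-\alpha}.
\]
\end{lemma}

\begin{proof}
By scaling, assume that $x=0$ and $r=1$. For $e\in S^{d-1}$, put $g_e(t):=g(te)$, $a:=\xi\cdot e$, and $\ell_a(t):=1+at$. The integral to be estimated equals $\frac12\int I_K(g_e)\,\mu(de)$, where
\[
I_K(G):=\int_0^K\big(G_+^\beta(t)+G_+^\beta(-t)-2\big)t^{-1-\alpha}\,dt .
\]
For $\beta\in(\alpha/2-1,\alpha/2)$ it is known that $I_\infty(\ell_a)=-c_\beta|a|^\alpha$ with $c_\beta>0$; see \cite[Lemmas 3.5 and 3.6]{DR}. Hence
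\[
\frac12\int I_K(\ell_a)\,\mu(de)\le-\frac12c_\beta\lambda M^{-\alpha}+\frac{\Lambda}{\alpha}K^{-\alpha}.
\]
It therefore suffices to show that, for fixed $K$, we have $I_K(g_e)-I_K(\ell_a)\to0$ as $\varepsilon\to0$, uniformly in $g$, $\xi$, and $e$.

On $(0,1/(4M))$ both integrands are bounded in absolute value by $Nt^{1-\alpha}$. So we only need $(g_e)_+^\beta-(\ell_a)_+^\beta\to0$ in $L_1(-K,K)$, uniformly. Let $\varepsilon\le1/(8K)$. If $|g_e(t)|\le1/2$ for some $|t|<K$, then $|a|+\varepsilon\ge1/(2K)$. In that case $g_e$ is monotone on $(-K,K)$ with $|g_e'|\ge1/(4K)$ a.e. Thus, in all cases,
\[
\big|\{|t|<K:|g_e(t)|\le\tau\}\big|\le8K\tau,\qquad 0<\tau\le1/2,
\]
and the same holds for $\ell_a$. Since $\beta>-1$, the functions $(g_e)_+^\beta$ and $(\ell_a)_+^\beta$ are uniformly integrable on $(-K,K)$. Outside the two small sets above we use $|g_e-\ell_a|\le K\varepsilon$ and the continuity of $s\mapsto s_+^\beta$ away from $0$.
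\end{proof}

We use Lieberman's regularization \cite{Li}. Suppose that $g(x)-\xi\cdot x$ is $\varepsilon$-Lipschitz on $\bR^d$, where $|\xi|\le1$ and $\varepsilon\le1/2$. Let $\varphi$ be an even mollifier supported in $B_1$, and put $G(x,t):=\int g(x-tz)\varphi(z)\,dz$. Then $G(x,t)-\xi\cdot x$ is $\varepsilon$-Lipschitz in $x$ and in $t$, and $|\nabla^2_{x,t}G|\le N(d)/|t|$. The equation $\psi(x)=G(x,\psi(x))$ thus has a unique solution, and
\begin{equation}\label{lieb}
|\psi-g|\le\tfrac12|\psi|,\qquad \psi(x)-\xi\cdot x\text{ is $4\varepsilon$-Lipschitz},\qquad|\nabla^2\psi|\le\frac{N(d)}{|\psi|}.
\end{equation}
By the implicit function theorem, $\psi$ is smooth where $\psi\ne0$. If $g\in C^1$, then $\psi\in C^1$ and $\nabla\psi=\nabla g$ on $\{g=0\}$.

Let $D$ be of class $C^1$. Choose $g\in C^1_c(\bR^d)$ with $D=\{g>0\}$, $|\nabla g|\le1/2$, and $\nabla g\ne0$ on $\partial D$. Let $\psi$ be its regularization with $\xi=0$. Then $\psi_+\approx\rho$, and $|\nabla\psi|\approx1$ near $\partial D$. For $K\ge1$, define the symmetric function
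\[
\omega_K(x,z):=1_{|x-z|\le K\max\{\psi(x),\psi(z)\}},
\]
and split $L=L^K+F_K$, where
\begin{align*}
L^Ku(x)&:=\pv\int\big(\omega_K(x,x+y)u(x+y)-u(x)\big)\,\nu(dy),\\
F_Ku(x)&:=\int\big(1-\omega_K(x,x+y)\big)u(x+y)\,\nu(dy).
\end{align*}

\begin{lemma}\label{lem_C1}
Let $D$ be of class $C^1$ and $\beta\in(\alpha/2-1,\alpha/2)$. There are $c_0,K_0>0$ such that for each $K\ge K_0$ there is $\delta>0$ with
\[
L^K\psi_+^\beta\le-c_0\psi^{\beta-\alpha}\quad\text{in }\{0<\rho<\delta\}.
\]
If $\beta\ge0$, the same holds with $L$ in place of $L^K$.
\end{lemma}

\begin{proof}
Let $r:=\psi(x)$. Since $\nabla\psi$ is uniformly continuous on bounded sets, Lemma \ref{lem_flat} applies with $\xi=\nabla\psi(x)$ when $\delta=\delta(K)$ is small. So the jumps with $|y|\le Kr$ contribute at most $-2c_0r^{\beta-\alpha}$.

The other jumps contribute at most $NK^{\beta_+-\alpha}r^{\beta-\alpha}$. For $\beta\ge0$ this follows from Lemma \ref{lem_tail}, with or without the factor $\omega_K$. For $\beta<0$, note that $|y|>Kr$ and $\omega_K(x,x+y)=1$ force $\psi(x+y)\ge|y|/K>r$. Increasing $K_0$ gives the claim.
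\end{proof}

\begin{lemma}\label{lem_convex}
Let $D$ be convex and $\beta_1,\beta_2\in(\alpha/2-1,\alpha/2)$. There are $c_0>0$ and finitely many Lipschitz functions $\psi_k$ on $\bR^d$, positive and smooth in $D$, such that in $D$
\[
\min_k\psi_k\approx\rho,\qquad L(\psi_k)_+^{\beta_i}\le-c_0\psi_k^{\beta_i-\alpha},\quad i=1,2 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon\le1/2$. Cover $\partial D$ by finitely many nonempty sets $\Gamma_k$ such that $|n_z-\xi_k|\le\varepsilon$ on $\Gamma_k$ for some unit vector $\xi_k$. Put
\[
g_k(x):=\inf_{z\in\Gamma_k}(x-z)\cdot n_z .
\]
Then $g_k$ is concave, $g_k(x)-\xi_k\cdot x$ is $\varepsilon$-Lipschitz, and $\min_kg_k=\rho$ in $D$ by \eqref{support}. Let $\psi_k$ be the regularization of $g_k$. By \eqref{lieb}, $(\psi_k)_+\approx(g_k)_+$ with absolute constants.

Let $x\in D$ and $r:=\psi_k(x)$. By Lemma \ref{lem_tail} applied to $g_k$, the jumps with $|y|>Kr$ contribute at most $NK^{(\beta_i)_+-\alpha}r^{\beta_i-\alpha}$ to $L(\psi_k)_+^{\beta_i}(x)$. Here $N$ is independent of $K$ and $\varepsilon$. For the other jumps we use \eqref{lieb} and Lemma \ref{lem_flat} with $M=M(d)$. We choose first $K$ large and then $\varepsilon$ small.
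\end{proof}

\section{A priori estimates for solutions}

\subsection{Estimates of long jumps}\label{sec_tail}

Let $\nu^r:=1_{|y|>r}\nu$ and $\cM v:=\sup_{r>0}r^\alpha\,\nu^r*|v|$.

\begin{lemma}\label{lem_max}
For any numbers $R_n>0$,
\[
\|\cM v\|_{L_p}\le N\|v\|_{L_p},\qquad\Big\|\sum_nR_n^\alpha\,\nu^{R_n}*|v_n|\Big\|_{L_p}\le N\Big\|\sum_n|v_n|\Big\|_{L_p},
\]
where $N=N(p,\alpha,\Lambda)$.
\end{lemma}

\begin{proof}
We use the method of rotations. We have $\cM v\le N\int M_ev\,\mu(de)$, where $M_e$ is the one-dimensional Hardy--Littlewood maximal operator in the direction $e$. This gives the first bound. The second follows by duality, since the pairing of the sum with $\phi\ge0$ is at most $\int\sum_n|v_n|\,\cM\phi\,dx$.
\end{proof}

Put $\chi_n:=1-\sum_{m\le n+2}\zeta_m$ on $\bR^d$ and $k_n:=\nu^{r_n/4}$. Then $\chi_n$ is supported in $\{\rho\le r_{n+2}\}$, at distance greater than $r_n/4$ from $\supp\zeta_n$. Hence, for $u\in C_c^\infty(D)$, we have $Lu=L^0u+Qu$ in $D$, where $Q:=A+B$ and
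\[
L^0u:=\sum_{|m-n|\le2}\zeta_mL(\zeta_nu),\quad Au:=\sum_n\chi_n\,k_n*(\zeta_nu),\quad Bu:=\sum_n\zeta_n\,k_n*(\chi_nu).
\]
Note that $(Au,v)=(u,Bv)$. By Lemma \ref{lem_whole}(i) and Lemma \ref{lem_sp}(iii),
\begin{equation}\label{L0}
\|L^0u\|_{\sigma-\alpha,\gamma-\alpha}\le N\|u\|_{\sigma,\gamma}\qquad\text{for all }\sigma,\gamma\in\bR .
\end{equation}
The restriction on $\gamma$ comes from $Q$. Define the interval
\[
J:=\begin{cases}(\sigma-\alpha-1/p,\ \sigma+1/p')&\text{if (R) is assumed},\\ [\sigma-\alpha,\ \sigma]&\text{otherwise}.\end{cases}
\]
The admissible numbers are exactly the elements of $J+[0,\alpha]$.

\begin{lemma}\label{lem_Q}
If $-1/p'<\sigma<\alpha+1/p$ and $\gamma\in J$, then $\|Qu\|_{\sigma-\alpha,\gamma}\le N\|u\|_{\sigma,\gamma}$.
\end{lemma}

\begin{proof}
Each step is proved for all $p\in(1,\infty)$, so that we may use duality.

\textbf{1.} For $x\in D$, let
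\[
\bar Qv(x):=\int_{|y|>\max\{\rho(x),\rho(x+y)\}/8}|v(x+y)|\,\nu(dy).
\]
We claim that
\begin{equation}\label{Qbar}
\|\bar Qv\|_{\tau-\alpha,0}\le N\|v\|_{\tau,0}
\end{equation}
for $\tau=0$, and under (R) for all $\tau\in(-1/p',0]$. The first case follows from $\rho^\alpha\bar Qv\le N\cM v$. In the second case we use Schur's test. Choose $\kappa_1,\kappa_2\in(-1,\alpha)$ with $\tau p=\alpha+(p-1)\kappa_1-\kappa_2$, and put $W:=|v|^p\rho^{-(p-1)\kappa_1}$. By H\"older's inequality and Corollary \ref{cor_tail},
\[
(\rho^{\alpha-\tau}\bar Qv)^p\le N\rho^{\kappa_2}\bar QW .
\]
The kernel of $\bar Q$ is symmetric. So, by the same corollary, the integral of the right-hand side is at most $N\int W\rho^{\kappa_2-\alpha}dx=N\int|v|^p\rho^{-\tau p}dx$.

\textbf{2.} Let $j\ge0$ be an integer and $V:=\sum_{i\le j}\rho^{i-j}|\nabla^iu|$. For $l\le j$, Leibniz' rule gives $|\nabla^l(\chi_nu)|\le Nr_n^{j-l}1_{\rho\le r_{n+2}}V$. Hence $|\nabla^iBu|\le N\rho^{j-i}\bar QV$ for $i\le j$. Since $\|V\|_{\tau,0}\approx\|u\|_{\tau+j,j}$, estimate \eqref{Qbar} and interpolation in $j$ show that
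\begin{equation}\label{Best}
B:X^{\tau+\gamma,\gamma}\to X^{\tau+\gamma-\alpha,\gamma}\quad\text{is bounded for all }\gamma\ge0,
\end{equation}
for every $\tau$ as in Step 1.

\textbf{3.} We prove that
\begin{equation}\label{Aest}
A:X^{s+\alpha,\gamma}\to X^{s,\gamma}\quad\text{is bounded if }s<1/p\text{ and }\gamma\ge s .
\end{equation}
Let $U:=\sum_{l\le j}\rho^{l-s-\alpha}|\nabla^lu|$, so that $\|U\|_{L_p}\approx\|u\|_{s+\alpha,j}$. For any $s\in\bR$ and $i\le j$, Leibniz' rule gives, on all of $\bR^d$,
\begin{equation}\label{Apt}
|\nabla^iAu|\le N\sum_n1_{\rho\le r_n}\,r_n^{s-i}\,r_n^\alpha\,k_n*(1_{D_n}U).
\end{equation}

First let $\gamma=s$. If $s\le0$, then \eqref{Aest} is dual to \eqref{Best} with $\tau=0$. Next, \eqref{Apt} with $i=j=s\in\{0,1\}$ and Lemma \ref{lem_max} show that $A$ is bounded from $X^{\alpha,0}$ to $L_p(\bR^d)$ and from $X^{\alpha+1,1}$ to $W^1_p(\bR^d)$. By interpolation, it maps $X^{s+\alpha,s}$ to $H^s_p$ for $0<s<1$. Lemma \ref{lem_sp}(iv) now gives \eqref{Aest} for $0<\gamma=s<1/p$.

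Now let $\gamma=j\ge1$ be an integer. If $i\ge s$, then $1_{\rho\le r_n}\rho^{i-s}r_n^{s-i}\le1$ in $D$. So \eqref{Apt} and Lemma \ref{lem_max} give $\|\rho^{i-s}\nabla^iAu\|_{L_p(D)}\le N\|u\|_{s+\alpha,j}$. The only term not covered is $i=0$ with $s>0$, and it is controlled by the case $\gamma=s$. Interpolating between $\gamma=s$ and $\gamma=j$ proves \eqref{Aest}.

\textbf{4.} By \eqref{Aest}, $A:X^{\sigma,\gamma}\to X^{\sigma-\alpha,\gamma}$ is bounded if $\sigma<\alpha+1/p$ and $\gamma\ge\sigma-\alpha$. By duality, the same holds for $B$ if $\sigma>-1/p'$ and $\gamma\le\sigma$. This proves the lemma for $J=[\sigma-\alpha,\sigma]$.

Under (R), \eqref{Best} shows that $B$ is also bounded for $\sigma_+\le\gamma<\sigma+1/p'$. By interpolation it is bounded for all $\gamma<\sigma+1/p'$. By duality, $A$ is bounded for all $\gamma>\sigma-\alpha-1/p$.
\end{proof}

The same ideas show that $F_K$ is small.

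\begin{lemma}\label{lem_F}
Let $D$ be of class $C^1$ and $0\le\sigma<\alpha+1/p$. Then, for $u\in C_c^\infty(D)$,
\[
\big\|F_K|u|\big\|_{\sigma-\alpha,0}\le NK^{-\alpha}\|u\|_{\sigma,\sigma},
\]
where $N$ does not depend on $K$.
\end{lemma}

\begin{proof}
Fix $b>0$ with $\psi\ge b\rho$ in $D$. The operator $F_K$ involves only pairs $x,z\in D$ with $|x-z|>bK\max\{\rho(x),\rho(z)\}$. Therefore $F_K|u|\le S|u|$, where
\[
Sw:=\sum_n\nu^{bKr_{n+1}}*(\zeta_nw).
\]
Lemma \ref{lem_max}, applied to $\zeta_nw$ and to $\nabla(\zeta_nw)$, gives
\begin{equation}\label{Sest}
\|Sw\|_{W^j_p(\bR^d)}\le NK^{-\alpha}\|w\|_{\alpha+j,j},\qquad j=0,1 .
\end{equation}

Let $\sigma\le\alpha$ and $v:=\rho^{-\sigma}|u|$. From $\rho^{\alpha-\sigma}(x)\rho^\sigma(z)\le\rho^\alpha(x)+\rho^\alpha(z)$ we get
\[
\rho^{\alpha-\sigma}F_K|u|\le NK^{-\alpha}\cM v+S(\rho^\alpha v).
\]
The claim follows from Lemma \ref{lem_max} and \eqref{Sest} with $j=0$.

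Let $s:=\sigma-\alpha\in(0,1/p)$. By Lemma \ref{lem_sp}(iv) and interpolation in \eqref{Sest},
\[
\big\|S|u|\big\|_{s,0}\le N\big\|S|u|\big\|_{H^s_p}\le NK^{-\alpha}\big\||u|\big\|_{\sigma,s}.
\]
Take $s<s_1<\min\{1,\sigma\}$. Then $H^\sigma_p\subset B^{s_1}_{p,p}\subset H^s_p$. The norm of $B^{s_1}_{p,p}$, defined by first differences, does not increase when we take absolute values. Since $\zeta_n|u|=|\zeta_nu|$, it follows that $\||u|\|_{\sigma,s}\le N\|u\|_{\sigma,\sigma}$.
\end{proof}

\subsection{Zeroth order estimates}\label{sec_zero}

In the rest of this section, $\sigma$ satisfies \eqref{srange} and $T<\infty$. No constant depends on $T$. We write $\cP:=\partial_t-L_t$ and
\[
\bX^\gamma:=L_p((0,T);X^{\sigma,\gamma}),\qquad\bY^\gamma:=L_p((0,T);X^{\sigma-\alpha,\gamma}).
\]
Let $\cH^\gamma$ be the space of all $u\in\bX^\gamma$ with $\partial_tu\in\bY^{\gamma-\alpha}$ and $u(0)=0$, normed by $\|u\|_{\bX^\gamma}+\|\partial_tu\|_{\bY^{\gamma-\alpha}}$. Multiplying by $\sum_{n\le k}\zeta_n$, translating in time, and mollifying, we see that $C_c^\infty((0,T]\times D)$ is dense in $\cH^\gamma$.

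Let $\gamma$ be admissible. Then $J$ meets $[\gamma-\alpha,\gamma]$. By \eqref{L0} and Lemma \ref{lem_Q}, $L_t$ extends to a bounded operator from $X^{\sigma,\gamma}$ to $X^{\sigma-\alpha,\gamma-\alpha}$, and $(L_tu,\phi)=(u,L_t\phi)$ for $\phi\in C_c^\infty(D)$. Hence $\cP:\cH^\gamma\to\bY^{\gamma-\alpha}$ is bounded. For $f\in\bY^{\gamma-\alpha}$ and $u_0=0$, the weak solutions in $\bX^\gamma$ are precisely the $u\in\cH^\gamma$ with $\cP u=f$.

The following is a version of the Hardy-type inequality in \cite[Lemma 4.1]{DR}.

\begin{lemma}\label{lem_Hardy}
Let $\widetilde L$ be $L$ or $L^K$, and let $U\subset D$ be open. Let $g$ be a Lipschitz function on $\bR^d$ which is positive and smooth in $U$. Suppose that $\widetilde Lg_+^{\beta_i}\le-c_0g^{\beta_i-\alpha}$ in $U$ for $i=1,2$. Put $c:=\beta_2-(p-1)\beta_1$. Then, for $u\in C_c^\infty(U)$,
\[
c_0\int|u|^pg^{c-\alpha}\,dx\le-\int|u|^{p-2}u\,(\widetilde Lu)\,g^c\,dx .
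\]
\end{lemma}

\begin{proof}
Let $h_i:=g_+^{\beta_i}$, and let $w:=g^c=h_2h_1^{1-p}$ in $U$. For $x,z\in U$, Young's inequality gives
\[
|u(x)|^{p-1}|u(z)|w(x)\le\frac1{p'}|u(x)|^pw(x)\frac{h_1(z)}{h_1(x)}+\frac1p|u(z)|^pw(z)\frac{h_2(x)}{h_2(z)} .
\]
Let $\widetilde L_\varepsilon$ be the operator $\widetilde L$ with $\nu$ replaced by the finite measure $\nu^\varepsilon$. Let $\omega$ be $1$ or $\omega_K$, according to the case. Put $z=x+y$ and integrate against $\omega(x,z)\,\nu^\varepsilon(dy)\,dx$. This measure is symmetric in $x$ and $z$, so we may interchange them in the last term. Since $h_i\ge0$, we obtain
\[
\int|u|^{p-2}u\,(\widetilde L_\varepsilon u)\,w\,dx\le\int|u|^pw\Big(\frac1{p'}\frac{\widetilde L_\varepsilon h_1}{h_1}+\frac1p\frac{\widetilde L_\varepsilon h_2}{h_2}\Big)dx .
\]
As $\varepsilon\downarrow0$, we have $\widetilde L_\varepsilon u\to\widetilde Lu$ and $\widetilde L_\varepsilon h_i\to\widetilde Lh_i$ uniformly on $\supp u$. This yields the claim.
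\end{proof}

\begin{lemma}\label{lem_zero}
Suppose in addition that $\sigma\ge\alpha/p$. For every $\varepsilon>0$ there is $N_\varepsilon$ such that, for all $u\in C_c^\infty((0,T]\times D)$,
\[
\|u\|_{\bX^0}\le\varepsilon\|u\|_{\bX^{\sigma+\alpha}}+N_\varepsilon\|\cP u\|_{\bY^0}.
\]
\end{lemma}

\begin{proof}
Let $f:=\cP u$ and $c:=\alpha-\sigma p\le0$. By \eqref{srange}, we can write $c=\beta_2-(p-1)\beta_1$ with $\beta_1,\beta_2\in(\alpha/2-1,\alpha/2)$. Double integrals below are over $(0,T)\times D$. H\"older's inequality gives
\begin{equation}\label{holder}
\iint|f||u|^{p-1}\rho^c\le N\|f\|_{\bY^0}\|u\|_{\bX^0}^{p-1}.
\end{equation}

\textbf{1.} Let $D$ be convex, and take $\psi_k$ from Lemma \ref{lem_convex}. Multiply $\cP u=f$ by $|u|^{p-2}u\psi_k^c$ and integrate. The term with $\partial_t$ is nonnegative because $u(0)=0$. Since $\psi_k^c\le N\rho^c$, Lemma \ref{lem_Hardy} gives
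\[
c_0\iint|u|^p\psi_k^{-\sigma p}\le N\iint|f||u|^{p-1}\rho^c .
\]
Summing over $k$ and using \eqref{holder}, we get $\|u\|_{\bX^0}\le N\|f\|_{\bY^0}$.

\textbf{2.} From now on let $D$ be of class $C^1$. We first bound $u$ without weights. Let $R:=\operatorname{diam}D$. The jumps with $|y|\le R$ make a nonnegative contribution to $-\int|u|^{p-2}uL_tu\,dx$. The others contribute $\nu_t(|y|>R)\int|u|^pdx$, and $\nu_t(|y|>R)\ge\lambda R^{-\alpha}/\alpha$. Since $1\le N\rho^c$, it follows from \eqref{holder} that
\begin{equation}\label{unw}
\iint|u|^p\le N\iint|f||u|^{p-1}\le N\|f\|_{\bY^0}\|u\|_{\bX^0}^{p-1}.
\end{equation}

\textbf{3.} Let $K$ be large, and let $\delta=\delta(K)$ be such that Lemma \ref{lem_C1} holds for $\beta_1$ and $\beta_2$. Take $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on $\{\rho\ge\delta/2\}$. Then $w:=(1-\eta)u$ is compactly supported in $U:=\{0<\rho<\delta\}$, and
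\[
\partial_tw-L_t^Kw=(1-\eta)f+[L_t,\eta]u+F_Kw .
\]
Multiply by $|w|^{p-2}w\psi^c$ and integrate. We use Lemma \ref{lem_Hardy}, H\"older's inequality, the bound $|F_Kw|\le F_K|u|$, and Lemma \ref{lem_F}. The result is
\begin{equation}\label{west}
\|w\|_{\bX^0}\le N\|f\|_{\bY^0}+N\|[L_t,\eta]u\|_{\bY^0}+NK^{-\alpha}\|u\|_{\bX^\sigma},
\end{equation}
where $N$ is independent of $K$. Fix $K$ so large that the last term is at most $\frac\varepsilon4\|u\|_{\bX^{\sigma+\alpha}}$. This also fixes $\eta$.

Take $\tilde\eta\in C_c^\infty(D)$ equal to $1$ near $\supp\eta$. Then
\[
[L_t,\eta]u=[L_t,\eta](\tilde\eta u)-\eta L_t((1-\tilde\eta)u).
\]
The last term is supported in $\supp\eta$ and involves only jumps of length bounded below. So its norm in $X^{\sigma-\alpha,0}$ is at most $N\|u\|_{L_p}$. For the first term, put $s:=(\sigma-\alpha)_+<1/p$. By Lemma \ref{lem_sp}(iv) and Lemma \ref{lem_whole}(ii),
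\[
\|[L_t,\eta](\tilde\eta u)\|_{\sigma-\alpha,0}\le N\|[L_t,\eta](\tilde\eta u)\|_{H^s_p}\le N\|\tilde\eta u\|_{H^{s+\alpha/2}_p}.
\]
As $s+\alpha/2<\sigma+\alpha$, the right-hand side is at most $\varepsilon'\|u\|_{\sigma,\sigma+\alpha}+N_{\varepsilon'}\|u\|_{L_p}$ for any $\varepsilon'>0$. Also $\|\eta u\|_{\sigma,0}\le N\|u\|_{L_p}$. Thus \eqref{west} yields
\[
\|u\|_{\bX^0}\le\frac\varepsilon2\|u\|_{\bX^{\sigma+\alpha}}+N_\varepsilon\|f\|_{\bY^0}+N_\varepsilon\|u\|_{L_p((0,T)\times D)} .
\]
By \eqref{unw} and Young's inequality, the last term is at most $\frac12\|u\|_{\bX^0}+N_\varepsilon\|f\|_{\bY^0}$. This finishes the proof.
\end{proof}

\subsection{Higher order estimates}\label{sec_high}

Let $\cP^0:=\partial_t-L^0_t$.

\begin{lemma}\label{lem_high}
Let $\gamma<\gamma'$ be admissible.

(i) If $u\in\cH^\gamma$ and $\cP u\in\bY^{\gamma'-\alpha}$, then $u\in\cH^{\gamma'}$ and
\[
\|u\|_{\cH^{\gamma'}}\le N\|\cP u\|_{\bY^{\gamma'-\alpha}}+N\|u\|_{\bX^\gamma}.
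\]

(ii) For each $f\in\bY^{\gamma-\alpha}$ there is $v\in\cH^\gamma$ with
\[
\|v\|_{\cH^\gamma}+\|f-\cP v\|_{\bY^{\gamma'-\alpha}}\le N\|f\|_{\bY^{\gamma-\alpha}}.
\]

With $\cP^0$ in place of $\cP$, both statements hold for arbitrary real numbers $\gamma<\gamma'$.
\end{lemma}

\begin{proof}
By iteration we may assume that $\gamma'\le\gamma+\alpha/2$. If $\gamma$ and $\gamma'$ are admissible, then $J$ meets $[\gamma'-\alpha,\gamma]$. By Lemma \ref{lem_Q}, $\cP^0-\cP=Q$ is then bounded from $\bX^\gamma$ to $\bY^{\gamma'-\alpha}$. So it is enough to treat $\cP^0$. We will use the identity $\sum_{|m-n|\le2}\zeta_m\zeta_n=1$ in $D$.

(i) Let $f:=\cP^0u$. The function $\zeta_lu$ solves $(\partial_t-L_t+r_l^{-\alpha})(\zeta_lu)=g_l$ in $(0,T)\times\bR^d$, where
\[
g_l:=\zeta_lf+r_l^{-\alpha}\zeta_lu-\sum_{|m-l|\le1,\ |m-n|\le2}[L_t,\zeta_l\zeta_m](\zeta_nu).
\]
By Lemma \ref{lem_whole}(ii),
\[
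r_l^\alpha\|g_l\|_{H_p^{\gamma'-\alpha}(r_l)}\le r_l^\alpha\|\zeta_lf\|_{H_p^{\gamma'-\alpha}(r_l)}+N\sum_{|n-l|\le3}\|\zeta_nu\|_{H^\gamma_p(r_n)} .
\]
We apply Lemma \ref{lem_whole}(iii), with existence at order $\gamma'$ and uniqueness at order $\gamma$. We then multiply the resulting estimate by $r_l^{-\sigma p}$ and sum over $l$. This bounds $\|u\|_{\bX^{\gamma'}}$. The bound for $\partial_tu$ follows from the equation and \eqref{L0}.

(ii) Let $v_l$ solve $(\partial_t-L_t+r_l^{-\alpha})v_l=\zeta_lf$ in $(0,T)\times\bR^d$ with $v_l(0)=0$. Put $\eta_l:=\zeta_{l-1}+\zeta_l+\zeta_{l+1}$, so that $\eta_l\zeta_l=\zeta_l$, and let $v:=\sum_l\eta_lv_l$. By Lemmas \ref{lem_whole} and \ref{lem_sp}(iii), $\|v\|_{\cH^\gamma}\le N\|f\|_{\bY^{\gamma-\alpha}}$. Moreover,
\[
f-\cP^0v=\sum_l\Big(r_l^{-\alpha}\eta_lv_l+\sum_{|n-l|\le2,\ |m-n|\le2}\zeta_m[L_t,\zeta_n\eta_l]v_l\Big).
\]
By the same lemmas, the norm of this sum in $\bY^{\gamma-\alpha/2}\subset\bY^{\gamma'-\alpha}$ is at most $N\|f\|_{\bY^{\gamma-\alpha}}$.
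\end{proof}

\begin{corollary}\label{cor_apriori}
If $\sigma\ge\alpha/p$, then $\|u\|_{\cH^{\sigma+\alpha}}\le N\|\cP u\|_{\bY^\sigma}$ for all $u\in\cH^{\sigma+\alpha}$.
\end{corollary}

\begin{proof}
By density, let $u\in C_c^\infty((0,T]\times D)$. Apply Lemma \ref{lem_high}(i) with $\gamma=\sigma$ and $\gamma'=\sigma+\alpha$, and interpolate $\bX^\sigma$ between $\bX^0$ and $\bX^{\sigma+\alpha}$. This gives
\[
\|u\|_{\cH^{\sigma+\alpha}}\le N\|\cP u\|_{\bY^\sigma}+N\|u\|_{\bX^0}.
\]
Now use Lemma \ref{lem_zero} with a small $\varepsilon$.
\end{proof}

\section{Proof of Theorems \ref{thm_para} and \ref{thm_ell}}\label{sec_proof}

As in \cite[Section 5]{DR}, the method of continuity starts from the fractional Laplacian, for which a solution is given by a probabilistic formula.

\begin{lemma}\label{lem_exist}
Let $L=-(-\Delta)^{\alpha/2}$ and $T<\infty$, and let $\sigma$ satisfy \eqref{srange}. For every $f\in C_c^\infty((0,T)\times D)$ there is $u\in\cH^{\sigma+\alpha}$ with $\cP u=f$.
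\end{lemma}

\begin{proof}
Let $Z$ be the L\'evy process generated by $L$, and let $\tau_U$ be its first exit time from $U$. Since $D$ is bounded, $\sup_x\bE_x\tau_D<\infty$. Fix $\beta\in(0,\alpha/2)$ with $\beta>\sigma-1/p$. We first show that
\begin{equation}\label{exit}
\bE_x\tau_D\le N\rho^\beta(x).
\end{equation}
By quasi-left continuity, $\tau_{\{\rho>\varepsilon\}}\uparrow\tau_D$ almost surely as $\varepsilon\downarrow0$. So it suffices to bound $\bE_x\tau_{\{\rho>\varepsilon\}}$.

If $D$ is convex, Lemma \ref{lem_convex} and Dynkin's formula give $\bE_x\tau_{\{\rho>\varepsilon\}}\le N\psi_k^\beta(x)$ for each $k$. If $D$ is of class $C^1$, take $\delta$ from the last statement of Lemma \ref{lem_C1}, and let $V:=\{\varepsilon<\rho<\delta\}$. Dynkin's formula for $\psi_+^\beta$ gives
\[
\bE_x\tau_V+\mathbb P_x\big(\rho(Z_{\tau_V})\ge\delta\big)\le N\psi^\beta(x),\qquad x\in V,
\]
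with $N$ independent of $\varepsilon$. The strong Markov property then yields \eqref{exit}.

Let $P^D_t$ be the semigroup of $Z$ killed at time $\tau_D$, and put $u(t):=\int_0^tP^D_{t-s}f(s)\,ds$. The semigroup is symmetric, and $P^D_t\phi=\phi+\int_0^tP^D_sL\phi\,ds$ for $\phi\in C_c^\infty(D)$. Hence $u$ is a weak solution with $u_0=0$. By \eqref{exit}, $|u|\le N\rho^\beta$, and so $u\in\bX^0$.

By Fubini's theorem, $(u,Q\phi)=(\tilde f,\phi)$, where
\[
\tilde f(t,x):=N(d,\alpha)\sum_{|m-n|\ge3}\zeta_m(x)\int\frac{\zeta_n(z)u(t,z)}{|x-z|^{d+\alpha}}\,dz .
\]
Only points with $|x-z|>\rho(x)/8$ contribute here. Differentiating the kernel and using Corollary \ref{cor_tail}, we get $\rho^j|\nabla^j\tilde f|\le N_j\rho^{\beta-\alpha}$. Thus $\tilde f\in\bY^j$ for all $j$. By \eqref{L0}, $u\in\cH^0$ and $\cP^0u=f+\tilde f$. Lemma \ref{lem_high}(i) for $\cP^0$ shows that $u\in\cH^{\sigma+\alpha}$.
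\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_para}]
The constants below do not depend on $T$. Hence the case $T=\infty$ follows from the case $T<\infty$, which we now consider. In Steps 1 and 2 we take $u_0=0$.

\textbf{1.} Let $\sigma\ge\alpha/p$. For the fractional Laplacian, $\cP:\cH^{\sigma+\alpha}\to\bY^\sigma$ is injective with closed range by Corollary \ref{cor_apriori}. Its range is dense by Lemma \ref{lem_exist}. The operators $sL_t-(1-s)(-\Delta)^{\alpha/2}$, $s\in[0,1]$, satisfy Assumption \ref{assum} with uniform constants. By Corollary \ref{cor_apriori} and the method of continuity, $\cP:\cH^{\sigma+\alpha}\to\bY^\sigma$ is an isomorphism for the given $L_t$.

Let $\gamma$ be admissible. By Lemma \ref{lem_high}(i), the kernel of $\cP$ is the same for all admissible orders, so it is trivial. If $\gamma>\sigma+\alpha$, existence and the estimate also follow from Lemma \ref{lem_high}(i). If $\gamma<\sigma+\alpha$, take $v$ from Lemma \ref{lem_high}(ii) with $\gamma'=\sigma+\alpha$. Solve $\cP w=f-\cP v$ in $\cH^{\sigma+\alpha}$, and put $u:=v+w$.

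\textbf{2.} Let $\sigma<\alpha/p$. The triple $(p',\alpha-\sigma,\alpha-\gamma)$ again satisfies \eqref{srange} and the admissibility condition, and $\alpha-\sigma>\alpha/p'$. Let $\cH_*$ be the space of all $v\in(\bY^{\gamma-\alpha})^*$ with $\partial_tv\in(\bX^\gamma)^*$ and $v(T)=0$. By Lemma \ref{lem_sp}(ii) and Step 1 with time reversed,
\[
\cP^*:=-\partial_t-L_t:\cH_*\to(\bX^\gamma)^*
\]
is an isomorphism. An element $u\in\bX^\gamma$ is a weak solution if and only if
\[
\int_0^T(u,\cP^*v)\,dt=\int_0^T(f,v)\,dt
\]
for all $v\in C_c^\infty([0,T)\times D)$. By density, this is equivalent to the same identity for all $v\in\cH_*$. Since $\bX^\gamma$ is reflexive, there is exactly one such $u$, and $\|u\|_{\bX^\gamma}\le N\|f\|_{\bY^{\gamma-\alpha}}$. The equation gives the bound for $\partial_tu$.

\textbf{3.} For general $u_0$, let $\eta_n$ be as in the proof of Lemma \ref{lem_high}, and put
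\[
w(t):=\sum_n\eta_n\exp\big(-tr_n^{-\alpha}(1-r_n^2\Delta)^{\alpha/2}\big)(\zeta_nu_0).
\]
Then $w(0)=u_0$. Since $B^{\gamma-\alpha/p}_{p,p}=(H^{\gamma-\alpha}_p,H^\gamma_p)_{1-1/p,p}$, we have
\[
\int_0^\infty\|\exp(-t(1-\Delta)^{\alpha/2})g\|^p_{H^\gamma_p}\,dt\le N\|g\|^p_{B^{\gamma-\alpha/p}_{p,p}} .
\]
By scaling and Lemma \ref{lem_sp}(iii),
\[
\|w\|_{\bX^\gamma}+\|\partial_tw\|_{\bY^{\gamma-\alpha}}\le N\|u_0\|_{B^{\gamma-\alpha/p}_{p,p;d-\sigma p+\alpha}(D)} .
\]
Subtracting $w$ reduces the problem to the case $u_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
We use only the conclusion of Theorem \ref{thm_para} for $T=\infty$, and not the admissibility of $\gamma$. Fix $\eta\in C_c^\infty((0,1))$ with $\int\eta\,dt=1$.

Given $f$, let $v_n$ be the weak solution of $\partial_tv_n=Lv_n-1_{t<n}f$ with $v_n(0)=0$. Put
\[
u_n:=\frac1n\int_0^n\eta(t/n)v_n(t)\,dt,\qquad g_n:=\frac1{n^2}\int_0^n\eta'(t/n)v_n(t)\,dt .
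\]
Then $Lu_n=f-g_n$ in the weak sense. By H\"older's inequality and the parabolic estimate,
\[
\|u_n\|_{\sigma,\gamma}+n\|g_n\|_{\sigma,\gamma}\le N\|f\|_{\sigma-\alpha,\gamma-\alpha}.
\]
Any weak limit point of $u_n$ is a weak solution with the required bound.

If $u\in X^{\sigma,\gamma}$ is a weak solution of $Lu=0$, then $\eta(t/n)u$ solves \eqref{para} with $f=n^{-1}\eta'(t/n)u$ and $u_0=0$. Since $X^{\sigma,\gamma}\subset X^{\sigma-\alpha,\gamma-\alpha}$, we get $\|u\|_{\sigma,\gamma}\le Nn^{-1}\|u\|_{\sigma,\gamma}$ for all $n$. Hence $u=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_sharp}}\label{sec_sharp}

By the preceding proof, it suffices to disprove the elliptic statement.

\textbf{1. The domain.} After a rotation, $\mu$ charges $\Pi:=\{x_d=0\}$. Write $x=(x',x_d)$. Let $e_0=(e_0',0)$ lie in the support of $\mu|_\Pi$. Choose a bounded connected $C^\infty$ domain $D$ such that
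\[
D\cap B_2=B_2\cap\{x_d>0\},\qquad B_2(10e_0)\subset D .
\]

\textbf{2. Reduction to $\gamma>\sigma+\alpha$.} Let $G$ be the inverse of $L:X^{\sigma,\sigma}\to X^{\sigma-\alpha,\sigma-\alpha}$, which exists by Theorem \ref{thm_ell}. Suppose that the conclusion of that theorem holds for some $\gamma$ with $|\gamma-\sigma|>\alpha$. One of the spaces $X^{\sigma,\gamma}$ and $X^{\sigma,\sigma}$ contains the other, and uniqueness holds in both. So the two solutions agree for smooth data, and
\begin{equation}\label{contra}
\|Gf\|_{\sigma,\gamma}\le N\|f\|_{\sigma-\alpha,\gamma-\alpha},\qquad f\in C_c^\infty(D).
\end{equation}
Let $G'$ be the operator defined in the same way for $(p',\alpha-\sigma)$. The symmetry of $L$ extends by density to $X_p^{\sigma,\sigma}\times X_{p'}^{\alpha-\sigma,\alpha-\sigma}$. Therefore $(Gf,g)=(f,G'g)$ for $f,g\in C_c^\infty(D)$. By duality, \eqref{contra} implies the same estimate for $G'$ with the parameters $(p',\alpha-\sigma,\alpha-\gamma)$. This substitution changes the sign of $\gamma-\sigma$. We may thus assume that \eqref{contra} holds with $\gamma>\sigma+\alpha$.

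\textbf{3. Test functions.} Take an integer $k\ge|\gamma|+|\sigma|+2$ and a nonzero real $\varphi\in C_c^\infty((-1,1))$. Let $\phi:=\varphi^{(k)}$. Let $a\ge0$ be a nonzero smooth function supported in $\{|x'|<1/2\}$. For $\ell\ge2$ and $h>0$ with $\ell h$ small, put
\[
v(x):=a(x')\phi(x_d/h-\ell),\qquad g(x):=v(x-10e_0).
\]
Then $\rho\approx\ell h$ on $\supp v$, while $g$ is supported in $B_1(10e_0)$. In the rest of the proof, $N$ is independent of $h$ and $\ell$.

For $q\in\{p,p'\}$, $h\le r\le1$, and $|s|\le k$, we have
\[
\|v\|_{H^s_q(r)}\le Nh^{1/q}(r/h)^s .
\]
For $s=k$ this follows by differentiation. For $s=-k$ it follows from the identity $v=h^k\partial_d^k\big(a(x')\varphi(x_d/h-\ell)\big)$. The other cases follow by interpolation. Taking $r=\ell h$ and $r=1$, we obtain, for $|s|\le k$,
\begin{equation}\label{norms}
\|v\|_{\sigma,s}\le Nh^{1/p-\sigma}\ell^{s-\sigma},\qquad\|g\|'_{\alpha-\sigma,s}\le Nh^{1/p'-s}.
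\end{equation}

\textbf{4. A lower bound.} The function $L^0v$ is supported where $\rho\approx\ell h$. So $(L^0v,g)=0$ when $\ell h$ is small, and
\[
(Qv,g)=(Lv,g)=h\int\mathcal A(y')\Phi(y_d/h)\,\nu(dy),
\]
where
\[
\mathcal A(y'):=\int a(x'+y')a(x'-10e_0')\,dx',\qquad\Phi(t):=\int\phi(s+t)\phi(s)\,ds .
\]
The function $\mathcal A$ is nonnegative, is supported in $\{|y'+10e_0'|\le1\}$, and is positive at $-10e_0'$. By dominated convergence, the choice of $e_0$, and the symmetry of $\nu$,
\begin{equation}\label{lower}
\lim_{h\downarrow0}h^{-1}(Qv,g)=\Phi(0)\int_\Pi\mathcal A(y')\,\nu(dy)=:c_1>0 .
\end{equation}
The number $c_1$ does not depend on $\ell$.

\textbf{5. An upper bound.} Since $L^0v\in C_c^\infty(D)$, we may put $w:=v-GL^0v$. Then $Lw=Qv$. By \eqref{contra} and \eqref{L0},
\[
\|w\|_{\sigma,\gamma}\le N\|v\|_{\sigma,\gamma}.
\]
By the boundedness of $G$ and Lemma \ref{lem_Q} at order $\sigma-\alpha$,
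\[
\|w\|_{\sigma,\sigma}\le N\|Qv\|_{\sigma-\alpha,\sigma-\alpha}\le N\|v\|_{\sigma,\sigma-\alpha}.
\]
Now write $(Qv,g)=(L^0w,g)+(Qw,g)$. We use \eqref{L0}, Lemma \ref{lem_Q} at order $\sigma$, and \eqref{norms} to get
\begin{align*}
|(Qv,g)|&\le N\|w\|_{\sigma,\gamma}\|g\|'_{\alpha-\sigma,\alpha-\gamma}+N\|w\|_{\sigma,\sigma}\|g\|'_{\alpha-\sigma,-\sigma}\\
&\le Nh\big(\ell^{\gamma-\sigma}h^{\gamma-\sigma-\alpha}+\ell^{-\alpha}\big).
\end{align*}
Divide by $h$ and let $h\downarrow0$. Since $\gamma>\sigma+\alpha$, \eqref{lower} gives $c_1\le N\ell^{-\alpha}$. This is false for large $\ell$, which proves the theorem. \qed

\appendix

\section{Parabolic equations in the whole space}

We collect here the estimates in $\bR^d$ used above. All constants are independent of $r$ and $T$.

\begin{lemma}\label{lem_whole}
Let $r>0$, $\gamma\in\bR$, and $T<\infty$.

(i) We have $\|L_tv\|_{H^{\gamma-\alpha}_p(r)}\le Nr^{-\alpha}\|v\|_{H^\gamma_p(r)}$.

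(ii) If $|\nabla^j\eta|\le N_jr^{-j}$ for all $j\ge0$, then $\|[L_t,\eta]v\|_{H^\gamma_p(r)}\le Nr^{-\alpha}\|v\|_{H_p^{\gamma+\alpha/2}(r)}$.

(iii) For each $g\in L_p((0,T);H_p^{\gamma-\alpha})$, the equation $(\partial_t-L_t+r^{-\alpha})v=g$ with $v(0)=0$ has a unique solution $v\in L_p((0,T);H^\gamma_p)$, and
\[
\int_0^T\|v\|^p_{H^\gamma_p(r)}\,dt\le Nr^{\alpha p}\int_0^T\|g\|^p_{H_p^{\gamma-\alpha}(r)}\,dt .
\]
\end{lemma}

\begin{proof}
Assumption \ref{assum} is invariant under the scaling $(t,x)\to(r^\alpha t,rx)$, so we may take $r=1$. Since $L_t$ commutes with Bessel potentials, in (i) and (iii) we may also take $\gamma=\alpha$. These two statements are then contained in \cite[Theorem 2.3]{DR2}. For symmetric L\'evy measures which are measurable in $t$, the hypotheses of that theorem are
\[
\nu_t(|y|\ge R)\le NR^{-\alpha},\qquad\int_{|\xi\cdot y|\le1}|\xi\cdot y|^2\,\nu_t(dy)\ge N^{-1}|\xi|^\alpha
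\]
for all $R>0$ and $\xi\in\bR^d$. They hold here, because the last integral equals $(2-\alpha)^{-1}\int|\xi\cdot e|^\alpha\mu_t(de)$.

For (ii) we argue as in \cite[Lemma 4.7]{DR}. We have
\[
[L_t,\eta]v=vL_t\eta+\int\big(v(\cdot+y)-v\big)\big(\eta(\cdot+y)-\eta\big)\,\nu_t(dy).
\]
The function $L_t\eta$ is a bounded multiplier in $H^\gamma_p$. The multiplier norm of $\eta(\cdot+y)-\eta$ is at most $N\min\{1,|y|\}$. Moreover,
\[
\|v(\cdot+y)-v\|_{H^\gamma_p}\le N\min\{1,|y|^{\alpha/2}\}\|v\|_{H_p^{\gamma+\alpha/2}} .
\]
Since $1+\alpha/2>\alpha$, the product of these two bounds is integrable with respect to $\nu_t$.
\end{proof}

\end{document}
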